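\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\g}[1]{\mathsf{#1}}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Enumeration of unlabelled triangulations\\ with a given symmetry group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  For every finite subgroup $G$ of $O(3)$ we determine the asymptotic
  number of unlabelled triangulations of the sphere with $n$ vertices
  and symmetry group $G$. It has the form $c\,n^{\alpha}\gamma^{n/|G|}$,
  where $\gamma$ takes only four values and is decided by the mirrors
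  of $G$. If $G$ has at least two mirrors, we also show that the scaling
  limit of such a triangulation is a segment or a star.
\end{abstract}

\section{Introduction}\label{sec:intro}

Counting planar maps and graphs up to isomorphism is much harder than
counting their rooted or labelled versions, because the answer depends
on their symmetries. Exact formulas for rooted triangulations go back
to Tutte~\cite{Tutte62} and Brown~\cite{Brown}, and labelled planar
graphs were counted by Gim\'enez and Noy~\cite{GN}. On the unlabelled
side, Stufler~\cite{Stufler} recently found the asymptotic number of
cubic planar graphs, by an argument designed to avoid a detailed
analysis of symmetric triangulations. These triangulations themselves
are less well understood.

They are known to be exponentially rare~\cite{RW,Tutte80}.
Brown~\cite{Brown} counted triangulations of a disc with a rotational
symmetry, and Tutte~\cite{Tutte80} treated triangulations with one
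prescribed rotation or reflection; see also~\cite{AFP}. Kang and
Spr\"ussel~\cite{KS} decomposed the triangulations whose symmetries
fix a root cell, and proposed their decompositions as a way to
enumerate triangulations with specific symmetries. However, every
finite subgroup of $O(3)$ is the symmetry group of some triangulation,
and many of these groups fix no cell. We know of no asymptotic count for a
non-cyclic group, apart from work on the polynomially many
triangulations of maximum degree six~\cite{EGS}.

In this paper we solve the asymptotic problem for all groups. We prove
(Theorem~\ref{thm:main}) that the number of triangulations with $n$
vertices and symmetry group $G$ is asymptotic to
$c_G(n)\,n^{\alpha}\gamma^{n/|G|}$. Here $c_G$ is periodic, we
determine where it is positive, and $\gamma$ and $\alpha$ are given in
Table~\ref{tab}. The four growth constants are algebraic numbers, with
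\[
  \gamma_0=\tfrac{256}{27}\approx 9.48,\qquad \gamma_1\approx14.56,\qquad
  \gamma_2\approx15.63,\qquad \gamma_3\approx18.69 .
\]
The same table counts simplicial convex polyhedra with $n$ vertices
and, by duality, 3-connected cubic planar graphs with $2n-4$ vertices.
The rows $\g C_1$, $\g C_k$ and $\g C_s$ belong to the classical work
cited above. We derive them again along the way, but claim no priority
for them.

\begin{table}[htbp]
  \centering
  \begin{tabular}{llcc}
    \hline
    mirrors & group $G$ & $\gamma$ & $\alpha$\\
    \hline
    none & $\g C_1$ & $\gamma_0$ & $-7/2$\\
     & $\g C_k$ \ $(k\ge2)$ & $\gamma_0$ & $-3/2$\\
     & $\g D_k$ \ $(k\ge2)$, \ $\g T$, $\g O$, $\g I$ & $\gamma_0$ & $-1/2$\\
     & $\g S_2=\g C_i$ & $\gamma_0$ & $-9/4$\\
     & $\g S_{2k}$ \ $(k\ge2)$ & $\gamma_0$ & $-5/4$\\
    \hline
    exactly one & $\g C_s$ & $\gamma_1$ & $-5/2$\\
     & $\g C_{kh}$ \ $(k\ge2)$ & $\gamma_1$ & $-3/2$\\
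    \hline
    several, all perpendicular & $\g C_{2v}$, $\g D_{2d}$, $\g T_h$ & $\gamma_2$ & $0$\\
     & $\g D_{2h}$ & $\gamma_2$ & $2$\\
    \hline
    two at an acute angle & $\g C_{kv}$, $\g D_{kd}$, $\g D_{kh}$ \ $(k\ge3)$ & $\gamma_3$ & $0$\\
     & $\g T_d$, $\g O_h$, $\g I_h$ & $\gamma_3$ & $1$\\
    \hline
  \end{tabular}
  \caption{The finite subgroups of $O(3)$, in Schoenflies notation.}
  \label{tab}
\end{table}

One might expect a triangulation with group $G$ to behave like an
arbitrary triangulation with $n/|G|$ vertices. The table shows that
this is true only in the absence of reflections. When two mirrors
meet, the triangulation forms long thin tubes around their common
axis, and these tubes are more numerous if the angle is acute. For
instance, a typical large triangulation with full icosahedral symmetry
looks like a star with $32$ legs (Theorem~\ref{thm:shape}).

We use quotient maps, as in~\cite{Liskovets,MN}, and the
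decomposition of a disc along its chords, as in~\cite{Tutte62}. The
description of a single mirror is taken from~\cite{KS,Tutte80}. The
main new ingredient is a transfer matrix for the region between two
mirrors.

Section~\ref{sec:prelim} collects notation and known results.
Sections~\ref{sec:rot}, \ref{sec:refl} and~\ref{sec:both} deal with
groups having no mirror, one mirror and several mirrors, respectively.
The main theorems are proved in Section~\ref{sec:main}, and open
questions are discussed in Section~\ref{sec:disc}.

\section{Preliminaries}\label{sec:prelim}

A \emph{triangulation} is a simple map on the sphere whose faces are
triangles, considered up to all homeomorphisms. A triangulation $T$
with $n\ge5$ vertices can be drawn so that $\Aut(T)$ acts as a
subgroup of $O(3)$~\cite{Mani}. The conjugacy class of this subgroup
is the \emph{symmetry group} of $T$. Let $t_n(G)$ be the number of
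triangulations with $n$ vertices and symmetry group $G$. It is easier
to work with
\[
  s_n(G)=\sum_T \frac{|G|\,h_G(T)}{|\Aut(T)|}\ \ge\ t_n(G),
\]
where $T$ runs over all triangulations with $n$ vertices and $h_G(T)$
is the number of subgroups of $\Aut(T)$ conjugate to $G$ in $O(3)$.
This sum counts the quotients by $G$ of the $G$-invariant
triangulations, each weighted by the inverse of its number of
automorphisms. Orienting the quotient, or labelling its singular
points and mirrors, multiplies the weighted count by a constant. We do
so without further comment.

A \emph{pole of order $k$} is a point of the sphere fixed by exactly
$k\ge2$ rotations of $G$, counting the identity. In a $G$-invariant
triangulation a pole is a vertex, the midpoint of an edge ($k=2$), or
the centre of a face ($k=3$). A \emph{pattern} is a set $V$ of orbits
of poles that includes all poles of order at least $4$. We write
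$s_n(G,V)$ for the part of $s_n(G)$ in which the poles that are
vertices are those in $V$. Put $d_G=|G|/2$ if $G$ contains a
reflection, and $d_G=|G|$ otherwise. Every orbit of points other than
poles has size divisible by $d_G$. Hence $s_n(G,V)=0$ unless
\begin{equation}\label{eq:residue}
  n\equiv\sum_{o\in V}|o| \pmod{d_G}.
\end{equation}
We call $n$ \emph{admissible} if \eqref{eq:residue} holds for some
pattern. We write $a_n\simeq b_n$ if $a_n/b_n$ tends to a positive
constant. For $s_n(G,V)$, the limit is taken along~\eqref{eq:residue}.

A \emph{near-triangulation} is a simple map on a disc, bounded by a
cycle, whose faces are triangles. A \emph{chord} is an inner edge
joining two boundary vertices. Let $F_p(w)$ count rooted
near-triangulations with boundary length $p\ge3$, where $w$ marks
inner vertices, and put $F_2=1$. Let $\psi_p(w)$ count those without
chords. We use the following facts.

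\begin{description}
\item[(F1)] \cite{Brown,Tutte62} Let $q(w)=wF_3(w)=\sum q_mw^m$, so
  that $q_m$ counts rooted triangulations with $m+2$ vertices. Then
  $q=\theta(1-2\theta)$, where $w=\theta(1-\theta)^3$. The only
  dominant singularity is $w_c=1/\gamma_0$, at $\theta=1/4$. For fixed
  $p\ge3$ we have $[w^m]F_p\simeq m^{-5/2}\gamma_0^m$, and $F_p(w_c)$
  grows at most exponentially in $p$.
\item[(F2)] \cite{GW} The number of rooted simple triangulations of
  the projective plane with $m$ vertices is $\simeq m^{-5/4}\gamma_0^m$.
\item[(F3)] \cite[Section~2.2]{Drmota}, \cite[Section~VII.6]{FS} Let
  $\mathbf y=\Phi(z,\mathbf y)$ be a finite, non-linear, strongly
  connected system of power series with non-negative coefficients,
  where $\Phi(0,\mathbf y)=0$ and $\Phi(z,0)\ne0$. Suppose that its
  solution is aperiodic with radius of convergence $z_1$, and that
  $(z_1,\mathbf y(z_1))$ is interior to the domain of convergence of
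  $\Phi$. Then the Jacobian $\Phi_{\mathbf y}$ has spectral radius $1$
  at this point, and $\mathbf y$ has a square-root singularity at $z_1$
  and no other on $|z|=z_1$. Consequently, let $\Theta(z,\mathbf y)$
  have non-negative coefficients, depend on $\mathbf y$, and converge
  near that point. Then
  $[z^m]\Theta(z,\mathbf y(z))\simeq m^{-3/2}z_1^{-m}$.
\end{description}

Put $f(x)=\sum_{p\ge2}F_px^{p-1}$ and $\Psi(u)=\sum_{p\ge3}\psi_pu^{p-1}$.
Both depend on $w$, and primes denote derivatives in $x$ or $u$.
Cutting along chords gives $f=x+\Psi(f)$, so the inverse function of
$f$ is $x(u)=u-\Psi(u)$.

\begin{lemma}\label{lem:psi}
  For $0<w<w_c$, the series $\Psi$ has radius of convergence
  $\rho(w)=(1-\theta)(1-\sqrt\theta)^2$, and $\Psi'(u)\to\infty$ as
  $u\uparrow\rho(w)$.
\end{lemma}

\begin{proof}
  Removing the triangle at the root edge gives, for $p\ge3$,
  \[
    F_p=\sum_{i+j=p+1}F_iF_j+w(F_{p+1}-F_3F_p),
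  \]
  where the negative term excludes a second copy of the root edge.
  Thus $u=f(x)$ satisfies $(1+q)u=x+u^2+w(u-x)/x$, and this equation
  determines $f$. Substitution shows that its solution is
  \begin{equation}\label{eq:param}
    x=(1-\theta)^2\,y(1-y),\qquad u=(1-\theta)\,\frac{y(1-\theta-y)}{1-y}.
  \end{equation}
  The derivative $du/dy$ is positive for $0\le y<1-\sqrt\theta$. It
  vanishes at $y=1-\sqrt\theta$, where $u=\rho(w)$. At that point
  $dx/dy<0$, since $\theta<1/4$. Hence $\Psi=u-x$ is analytic along
  $[0,\rho(w))$ and $\Psi'\to\infty$ at $\rho(w)$. Pringsheim's theorem
  completes the proof.
\end{proof}

We call $(w,u)$ \emph{subcritical} if $0<w<w_c$ and $0\le u<\rho(w)$.

\section{Rotative symmetries}\label{sec:rot}

In this section $G$ contains no reflection, though it may contain
rotary reflections. The quotient of the sphere is a closed surface $S$
with $r$ \emph{cone points}, the images of the poles. For $\g C_1$,
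for $\g C_k$, and for $\g D_k,\g T,\g O,\g I$, it is a sphere with
$r=0$, $2$ and $3$, respectively. For $\g S_2$ and for $\g S_{2k}$
with $k\ge2$, it is a projective plane with $r=0$ and $1$. The case
$\g C_1$ is covered by (F1), so we assume that $G$ is non-trivial.

Given a $G$-invariant triangulation, replace every edge whose midpoint
is a pole by a digon, and let $P$ be the quotient map. Each cone point
is a vertex of $P$ or lies in a face bounded by a single loop. All
other faces are triangles. Moreover:
\begin{itemize}
\item[$(\star)$] no closed walk of length at most $2$ bounds an open
  disc without cone points.
\end{itemize}
Indeed, such a disc would lift to a disc that is disjoint from its
images under $G$ and is bounded by a walk of the same length. This
could only be one of the digons, and those contain poles.

A \emph{short cycle} is a loop or a pair of parallel edges. Two short
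cycles can cross only if there are three parallel edges. Next, let a
loop bound a disc $D$, and let a triangle $\tau$ lie on its other
side. There are three possibilities:
\begin{itemize}
\item all sides of $\tau$ are loops;
\item the other two sides of $\tau$ coincide, and just one vertex lies
  outside $D$;
\item the other two sides form a 2-cycle bounding $D\cup\tau$.
\end{itemize}
Three parallel edges, or a triangle made of loops, divide the rest of
the surface into three regions. By $(\star)$ this is impossible on a
disc with one cone point and on a sphere with two. It is also
impossible on a projective plane with at most one cone point, if all
short cycles are two-sided. In these situations the short cycles are
therefore nested.

\begin{definition}
  A \emph{cap} is a rooted map on a disc bounded by a 2-cycle, with
  one cone point in its interior, that has faces as above and
  satisfies $(\star)$. A \emph{loop cap} is defined in the same way,
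  with a loop as its boundary.
\end{definition}

\begin{lemma}\label{lem:caps}
  There are $O(m^{-3/2}\gamma_0^m)$ caps and loop caps with $m$ inner
  vertices.
\end{lemma}

\begin{proof}
  Let $C(w)$ and $L(w)$ be their generating functions. A loop cap is a
  single face, or a triangle whose other two sides coincide, or a
  triangle followed by a cap. Thus $L=1+w+wC$.

  In a cap, consider the outermost short cycle other than the
  boundary. If there is none, identifying the two boundary edges gives
  a rooted triangulation with a marked vertex. If it is a 2-cycle, we
  obtain a rooted triangulation in which a non-root edge is replaced by
  a cap. If it is a loop, the cap is a triangle with a loop cap at one
  of the two boundary vertices. Hence
  \[
    C=wq'+(3wq'-q)\,C+2(1+w+wC).
  \]
  At $w_c$ we have $q=1/8$ and $wq'=\theta(1-\theta)=3/16$, so
  $3wq'-q+2w=83/128<1$. Therefore $C$ and $L$ inherit from $q'$ a
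  unique dominant singularity of square-root type at $w_c$.
\end{proof}

\begin{lemma}\label{lem:conedisc}
  Let $P$ be a map on a disc, bounded by a cycle of length at least
  $3$, with one interior cone point, faces as above and property
  $(\star)$. Then $P$ arises from a near-triangulation by marking a
  vertex or by replacing an edge with a cap. If $P$ has no chords,
  neither has this near-triangulation.
\end{lemma}

\begin{proof}
  If $P$ has short cycles, the outermost one is a 2-cycle. Collapse the
  disc it bounds to an edge.
\end{proof}

Put $\alpha=r-7/2$ if $S$ is a sphere, and $\alpha=r-9/4$ otherwise.
We say that $P$ has \emph{core} $H$ if it is obtained from a simple
triangulation $H$ of $S$ by assigning to each cone point either a
vertex, or an edge that is then replaced with a cap. These vertices
and edges are the \emph{marks}. If $r=2$, we also require each cap to
have fewer than $m/4$ inner vertices, where $m$ is the number of
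vertices of $P$.

\begin{lemma}\label{lem:core}
  Only $o(m^\alpha\gamma_0^m)$ quotient maps with $m$ vertices have no
  core.
\end{lemma}

\begin{proof}
  Let $S$ be the projective plane. Cutting along a one-sided short
  cycle gives a disc with boundary length $2$ or $4$ that satisfies
  $(\star)$. By (F1) and Lemmas~\ref{lem:caps} and~\ref{lem:conedisc},
  there are $O(m^{r-5/2}\gamma_0^m)$ such discs. If there is no
  one-sided short cycle, then all short cycles surround the cone point
  and are nested. Collapsing the outermost one, if any, yields a core.

  Let $r=2$. Every short cycle separates the two cone points. By
  Lemma~\ref{lem:caps}, only $O(m^{-2}\gamma_0^m)$ maps have a short
  cycle with at least $m/4$ vertices strictly on each side. In any other
  large map, every short cycle has a unique smaller side. For each cone
  point take the largest such side containing it, if there is one. It
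  is bounded by a 2-cycle, and collapsing these discs yields a core.

  Let $r=3$. Suppose that a short cycle passes through a cone point,
  or that there are three parallel edges, or that a triangle is made
  of loops. Then $P$ is a union of at most three caps or loop caps and
  at most one triangle, which leaves $O(m^{-3/2}\gamma_0^m)$
  possibilities. Otherwise no two short cycles cross, and each has
  exactly one cone point on one of its sides. For each cone point take
  the largest such side containing it, if there is one. These discs
  have disjoint interiors and are bounded by 2-cycles. Collapsing them
  yields a core.
\end{proof}

\begin{theorem}\label{thm:rot}
  If $G$ contains no reflection, then
  $s_n(G,V)\simeq n^\alpha\gamma_0^{n/|G|}$ for every pattern $V$.
\end{theorem}

\begin{proof}
  Call a cap \emph{good} for a cone point of order $k$ if it agrees
  with $V$ and its $k$-fold cyclic cover is simple, once the digon (if
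  any) is collapsed. All caps of a quotient map whose marks are
  separated, as defined next, are good.

  The marks of a core are \emph{separated} if they are distinct, no
  marked vertex lies on a marked edge, and no two marked vertices are
  adjacent. If $H$ has $j$ vertices, only $O(j^{r-1})$ choices of marks
  are not separated. Suppose that the marks are separated. All short
  cycles of $P$ then lie in the caps, so $P$ determines its core.

  We claim that $P$ then lifts to a triangulation whenever its caps are
  good. Two parallel edges of the lift project to parallel edges or
  loops, or else to the same edge. In the last case a non-trivial
  element of $G$ swaps or fixes their ends, so that this edge is a loop
  or joins two cone points. The latter is excluded by separation. Hence
  loops and parallel edges of the lift lie over a single cap. The
  preimage of a closed cap is a disjoint union of copies of its cyclic
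  cover, which proves the claim.

  Let $C_i(w)$ count the good caps for the $i$th cone point, and put
  \[
    g(w)=\prod_{i=1}^r\bigl(\mathbf 1_{i\in V}+3C_i(w)\bigr)=\sum_j g_jw^j .
  \]
  The factor $3$ reflects that $H$ has $3j+O(1)$ edges. By
  Lemma~\ref{lem:caps}, $g_j=O(j^{-3/2}\gamma_0^j)$. Moreover $g\neq0$.
  Indeed, if $i\notin V$ then the order is $2$ or $3$, and the cap
  consisting of one triangle and one face bounded by a loop is good.

  Let $h_j$ be the weighted number of simple triangulations of $S$ with
  $j$ vertices. By (F1) and (F2), $h_jj^r\simeq j^\alpha\gamma_0^j$. Up
  to a constant factor and the error in Lemma~\ref{lem:core}, the
  weighted number of quotient maps with $m$ vertices is
  \[
    \sum_j h_jj^r\bigl(1+O(1/j)\bigr)g_{m-j}.
  \]
  For $r=2$ the size restriction on the caps removes all terms with
  $j\le m/2$, and does not affect any term with $m-j$ bounded. For
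  $r=3$ and $r=1$ the terms with $j\le m/2$ contribute
  $O(m^{-1}\gamma_0^m)$ and $O(m^{-3/2}\gamma_0^m)$, which is
  negligible. By dominated convergence, the sum is asymptotic to
  $g(w_c)h_mm^r$. Finally, $m-n/|G|$ depends only on $G$ and $V$.
\end{proof}

\section{Reflective symmetries}\label{sec:refl}

From now on $G$ contains a reflection. Let $R$ be the subgroup
generated by its reflections, and let $\Delta$ be a closed chamber of
$R$. It is a hemisphere, a lune or a triangle. Its sides are the
\emph{walls}, and two walls meet in a \emph{corner} with angle
$\pi/k$, which is a pole of order $k$. Every $R$-orbit meets $\Delta$
exactly once. The pointwise stabiliser of a subset of $\Delta$ is
generated by the reflections $\sigma_a$ in the walls $a$ that contain
it~\cite[Section~1.12]{Humphreys}.

We have $G=R\rtimes Z$, where $Z$ is a cyclic group of rotations of
$\Delta$. Its order is $k$ for $\g C_{kh}$ (a hemisphere), $2$ for
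$\g D_{kd}$ (a lune), $3$ for $\g T_h$ (a triangle), and $1$
otherwise. We give weight $z$ to a $G$-orbit of vertices of size
$|G|/2$, weight $w=z^2$ to one of size $|G|$, and weight $1$ to the
poles.

Let $T$ be $R$-invariant. Consecutive vertices on a mirror are joined
either by an edge along the mirror or by a \emph{diamond}, that is, two
faces whose common edge crosses the mirror~\cite{KS,Tutte80}. If an
edge at $v\in\Delta$ crosses the wall $a$, we call its half in $\Delta$
a \emph{tie} from $v$ to $a$.

\begin{definition}
  The \emph{chamber map} $N$ consists of the cells of $T$ contained in
  $\Delta$. With respect to a wall $a$, a vertex has \emph{type $0$} if
  it lies on $a$, and \emph{type $1$} if it is tied to $a$. These
  vertices, in their order along $a$, form a walk in $N$, the
  \emph{$a$-path}. No two consecutive vertices on it have type $1$.
\end{definition}

At a corner of $a$ and $b$, the $a$-path and the $b$-path have a common
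end, the \emph{corner vertex}. If the corner is a vertex of $T$, this
is the corner itself. Otherwise it is a vertex of the edge or face
containing the corner, and it lies on one wall and is tied to the
other. The wall paths together form the boundary walk of $N$. We
recover $T$ from $N$ and the types by putting back the cells cut by the
walls and reflecting.

\begin{lemma}\label{lem:chamber}
  The chamber map has the following properties.
  \begin{enumerate}
  \item\label{c:a} $N$ is simple, and an edge of $N$ with both ends on
    a wall lies in that wall.
  \item\label{c:b} No wall path repeats a vertex.
  \item\label{c:c} If a vertex in the interior of a wall $a$ is tied to
    a wall perpendicular to $a$, then the tie lies in $a$.
  \end{enumerate}
  Conversely, a map built from $N$ with these properties is simple,
  except possibly for parallel edges arising from a tie at a corner of
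  $\Delta$ that is itself a vertex.
\end{lemma}

\begin{proof}
  If \ref{c:a} or \ref{c:c} fails, then $N$ itself is not simple, or
  the offending edge is parallel to its mirror image. If \ref{c:b}
  fails, we obtain a loop or two parallel edges crossing the wall.

  For the converse, note that there are no loops. An edge inside a
  chamber has its ends in different $R$-orbits, while an edge crossing
  a mirror has them in the same orbit. So parallel edges are of the
  same kind.

  If they are of the first kind, we may take them to be $e$ and $ge'$,
  where $e,e'$ are edges of $N$ with the same ends and $g\in R$ fixes
  both ends. By \ref{c:a}, $e'=e$ and $ge=e$.

  If they are of the second kind, they cross the same mirror, since
  only one reflection swaps two given points. We may assume that one of
  them contains a tie from $v\in\Delta$ to a wall $b$, where $v$ is not
  a corner. By \ref{c:b}, the other contains no tie at $v$. So $v$ lies
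  in the interior of a wall $a$, and the other edge contains the
  $\sigma_a$-image of a tie from $v$ to a wall $b'$. Then
  $\sigma_a\sigma_{b'}\sigma_a=\sigma_b$. As simple roots are linearly
  independent, $b'=b$ and $a$ is perpendicular to $b$. By \ref{c:b} and
  \ref{c:c}, the two edges coincide.
\end{proof}

We now encode what happens along one wall. A \emph{typed path} is a
path with vertices of types $0$ and $1$ in which no two consecutive
vertices have type $1$.

\begin{definition}
  An \emph{arch} is either a typed path with one edge, or a
  near-triangulation bounded by a typed path and one further edge, its
  \emph{base}, such that no edge outside the path joins two vertices
  of type $0$. Vertices of type $0$ have weight $z$ and all others have
  weight $z^2$, but the two ends of the path contribute only the square
  roots of their weights. Let $M_{\beta\beta'}(z)$ be the total weight
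  of the arches with ends of types $\beta$ and $\beta'$.
\end{definition}

The base of an arch lies in a unique chordless piece, and each other
side of this piece carries an arch. Hence the symmetric $2\times2$
matrix $M$ satisfies
\begin{equation}\label{eq:M}
  M_{00}=z,\qquad M_{01}=z^{3/2}+\Psi(M)_{01},\qquad M_{11}=\Psi(M)_{11},
\end{equation}
with $w=z^2$ in $\Psi$. Write $M_{01}=z^{3/2}(1+A)$ and $M_{11}=z^2B$.
Then \eqref{eq:M} is a non-linear, strongly connected system for the
power series $A$ and $B$, of the form in (F3). It is aperiodic, as $B$
contains the terms $z$ and $z^2$. Let $z_1$ be its radius of
convergence, and let $\lambda=\lambda(z)\ge z$ be the largest
eigenvalue of $M$. We often use that
\begin{equation}\label{eq:powers}
  c\,\lambda^i\le (M^i)_{\beta\beta'}\le\lambda^i\qquad(i\ge1),
\end{equation}
with $c>0$ uniform while $M$ stays in a compact set of positive
matrices.

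\begin{lemma}\label{lem:arches}
  The point $(z_1^2,\lambda(z_1))$ is subcritical, so that \emph{(F3)}
  applies to $A$ and $B$. Moreover, there is a unique $z_*\in(0,z_1)$
  with $\Psi'(\lambda(z_*))=1$.
\end{lemma}

\begin{proof}
  For $z<z_1$ with $z^2<w_c$, the convergence of $\Psi(M)_{11}$ implies
  $z\le\lambda\le\rho(z^2)$. As $z^2\uparrow w_c$ we have
  $\rho(z^2)\to3/16<\sqrt{w_c}$. Hence $z_1^2<w_c$, and $M(z_1)$ is
  finite.

  Let $J$ be the Jacobian of \eqref{eq:M} with respect to
  $(M_{01},M_{11})$. For $z<z_1$, differentiating \eqref{eq:M} in $z$
  gives a positive vector $\mathbf v$ with $J\mathbf v<\mathbf v$. So
  the spectral radius of $J$ is less than $1$. By \eqref{eq:powers},
  the last diagonal entry of $J$ is at least $c^2\Psi'(\lambda)$. Thus
  $\Psi'(\lambda)$ stays bounded as $z\uparrow z_1$, and
  Lemma~\ref{lem:psi} gives $\lambda(z_1)<\rho(z_1^2)$.

  The derivative of $M\mapsto\Psi(M)$ on all $2\times2$ matrices is the
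  positive $4\times4$ matrix
  $\sum_p\psi_p\sum_{i+j=p-2}M^i\otimes M^j$, with spectral radius
  $\Psi'(\lambda)$. Deleting the row and column $00$ and restricting to
  symmetric matrices gives $J$. By (F3), $J$ has spectral radius $1$ at
  $z_1$. The Perron--Frobenius theorem now gives
  $\Psi'(\lambda(z_1))>1$. Since $\Psi'(\lambda(z))$ increases
  continuously from $0$, the lemma follows.
\end{proof}

Let $\psi_p^{(k)}(w)$ count the rooted chordless near-triangulations
with boundary length $kp$ that are invariant under a rotation of order
$k\ge2$. Here $w$ marks the free orbits of inner vertices, and we
prescribe whether the centre is a vertex.

\begin{lemma}\label{lem:sympsi}
  The series $\sum_p\psi_p^{(k)}(w)u^p$ converges at every subcritical
  point.
\end{lemma}

\begin{proof}
  The quotient has one cone point and satisfies $(\star)$. For $p\le2$
  it is a cap or a loop cap. For $p\ge3$, Lemma~\ref{lem:conedisc}
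  bounds the series in terms of $C(w)$, $\Psi$ and the first partial
  derivatives of $\Psi$, all of which are finite.
\end{proof}

\begin{theorem}\label{thm:refl}
  Put $\gamma_1=z_1^{-2}$. Then $s_n(\g C_s)\simeq n^{-5/2}\gamma_1^{n/2}$.
  For $k\ge2$ and every pattern $V$, we have
  $s_n(\g C_{kh},V)\simeq n^{-3/2}\gamma_1^{n/(2k)}$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:chamber}, the chamber maps are the
  near-triangulations with typed boundary in which no chord joins two
  vertices of type $0$.

  Let $U(z)$ be their weighted generating function, with the disc
  oriented. Suppose that $N$ has $i$ inner vertices, $e_{00}$ boundary
  edges with both ends of type $0$, and $e_{01}$ other boundary edges.
  Then $n=e_{00}+\frac32e_{01}+2i$. Marking a boundary edge or an inner
  vertex, and decomposing at the chordless piece that contains it, we
  find
  \[
    z\,\frac{dU}{dz}=z\,\Psi(M)_{00}+3z^{3/2}\,\Psi(M)_{01}
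      +2\sum_{p\ge3}\frac{w\,\partial_w\psi_p}{p}\,\tr M^p .
  \]
  By Lemma~\ref{lem:arches} and (F3), the coefficients of this series
  are $\simeq n^{-3/2}z_1^{-n}$. This proves the first claim.

  For $\g C_{kh}$ the chamber map is invariant under $Z$. The chordless
  pieces form a tree, in which $Z$ fixes one piece or, if $k=2$,
  reverses one chord. The generating function is therefore
  \[
    \sum_{p\ge1}\frac{\psi_p^{(k)}(w)}{p}\,\tr M^p,
  \]
  with the additional term $M_{11}$ if $k=2$ and the pole is not a
  vertex. This series depends on $(A,B)$ for every pattern: consider a
  wheel, a triangle ($k=3$), or the additional term ($k=2$). It remains
  to apply Lemma~\ref{lem:sympsi} and (F3).
\end{proof}

\section{Reflective and rotative symmetries}\label{sec:both}

Now let $\Delta$ be a lune or a triangle. Consider two walls $a,b$
that meet at an angle $\pi/k$. A \emph{pinch} is a vertex on both the
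$a$-path and the $b$-path, other than a corner vertex of these two
walls. Its \emph{type} is the pair of its types for $a$ and $b$. The
type $00$ occurs only at a corner, and Lemma~\ref{lem:chamber}\ref{c:c}
rules out $01$ and $10$ if $k=2$. So the possible types are
\[
  \{11\}\quad\text{if }k=2,\qquad\qquad\{01,10,11\}\quad\text{if }k\ge3.
\]
This distinction is the source of the two constants $\gamma_2$ and
$\gamma_3$.

By planarity, the pinches occur in the same order on both paths. The
part of $N$ between two consecutive pinches is an edge or a
near-triangulation, and we call it a \emph{link}. The part between a
corner vertex and the nearest pinch is an \emph{end}.

If $\Delta$ is a triangle, then $N$ consists of a \emph{hub} and up to
three \emph{arms}. The hub is a single vertex, or a near-triangulation
bounded by one subpath of each wall path. An arm is a sequence of links
followed by an end. For $\g T_h$, the hub is $Z$-invariant and the arms
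are images of each other. For $\g C_{kv}$, the map $N$ is a single
block, or one sequence of links between two ends. For $\g D_{kd}$, it
has a $Z$-invariant hub (a block or a pinch) and either no arms or two
that are images of each other.

The conditions of Lemma~\ref{lem:chamber} concern single blocks and
the types of single vertices. Hence hubs, ends and links can be
combined freely, provided that the types agree at the pinches.

To count links, consider the near-triangulations whose boundary
consists of two paths with the same ends, such that no edge outside
either path joins two vertices of that path. We include the single
edge, regarded as both paths. Let $\Lambda(u,v)$ count these
\emph{frames}, where $u$ and $v$ mark the lengths of the paths. An
arbitrary near-triangulation with two marked boundary vertices
arises uniquely by attaching near-triangulations to the edges of a
frame. Therefore
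\[
  \Lambda(f(x),f(y))=\sum_{i,j\ge1}F_{i+j}x^iy^j=xy\,\frac{f(x)-f(y)}{x-y},
\]
that is,
\begin{equation}\label{eq:Lambda}
  \Lambda(u,v)=x(u)\,x(v)\Bigl(1-\frac{\Psi(u)-\Psi(v)}{u-v}\Bigr)^{-1}.
\end{equation}

In the same way, a link is a frame with an arch attached to each edge
of each path. Define
\begin{equation}\label{eq:K}
  K(z)=z^{-2}\,\Lambda(M\otimes I,\,I\otimes M).
\end{equation}
Its entries, indexed by pairs of types, count links in which each of
the two pinches contributes the square root of its weight. The factor
$z^{-2}$ corrects for weighting the pinches on both paths: a pinch of
type $11$ has weight $z^2$ instead of $z^4$, and one of type $01$ or
$10$ has weight $z$ instead of $z^3$.

Let $K_2$ and $K_3$ be the restrictions of $K$ to $\{11\}$ and to
$\{01,10,11\}$. If each link is instead charged with the full weight of
its second pinch only, these matrices are conjugated by a diagonal
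matrix, and their entries become power series in $z$ without constant
term. We use this normalisation when extracting coefficients.

\begin{lemma}\label{lem:links}
  There are numbers $0<z_3<z_2<z_*$ such that, for $i=2,3$, the only
  singularity of $(I-K_i)^{-1}$ in $|z|\le z_i$ is a simple pole at
  $z_i$. The entries of $(I-K_i)^{-1}$ have coefficients
  $\simeq z_i^{-m}$.
\end{lemma}

\begin{proof}
  The series $\Lambda$ has non-negative coefficients. By
  \eqref{eq:Lambda}, $\Lambda(\lambda,\lambda)$ equals
  $x(\lambda)^2/(1-\Psi'(\lambda))$. This is finite for $z<z_*$ and
  tends to infinity as $z\uparrow z_*$, because $x(\lambda(z_*))>0$. By
  \eqref{eq:powers}, the same holds for the entries of $K$.

  So there is a unique $z_i<z_*$ at which $K_i$ has spectral radius
  $1$. As $K_2$ is a proper principal submatrix of the positive matrix
  $K_3$, we have $z_3<z_2$. The entry $K_{11,11}$ contains the terms
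  $z^4$ and $z^5$, which come from a quadrilateral and a pentagon.
  Hence $|K_{11,11}(z)|<K_{11,11}(z_i)$ for all $z\ne z_i$ with
  $|z|\le z_i$, and the spectral radius of $K_i(z)$ is less than $1$
  there. At $z_i$ the Perron eigenvalue is simple, has positive
  derivative, and has positive eigenvectors. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:hubs}
  The generating functions of ends, of hubs, and of chamber maps
  consisting of a single block converge for $|z|<z_*$.
\end{lemma}

\begin{proof}
  Such a block is bounded by at most three subpaths of wall paths. For
  each subpath, cut off the arches behind the maximal chords that join
  two of its vertices. What remains is an edge or a near-triangulation
  $X$. By \eqref{eq:powers}, the blocks that give the same $X$ have
  total weight $O(p^3\lambda^pw^i)$, where $p$ is the boundary length
  of $X$ and $i$ is its number of inner vertices. Since
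  $\Psi'(\lambda)<1$, we can absorb the factor $p^3$ by increasing
  $\lambda$ slightly.

  No chord of $X$ joins two vertices of the same subpath. So every leaf
  in the tree of chordless pieces of $X$ contains, apart from the ends
  of its chord, a vertex at which two subpaths meet. The tree thus has
  at most three leaves. A piece with exactly two chords has total
  weight $\Psi'(\lambda)$. Each of the at most three chains of such
  pieces therefore contributes $(1-\Psi'(\lambda))^{-1}$. The at most
  four other pieces contribute $\Psi$ or one of its derivatives. All
  these quantities are finite.

  For a $Z$-invariant hub, weights are taken per orbit. The tree has an
  invariant piece or chord, with at most one orbit of chains attached
  to it. The invariant piece contributes a finite factor by
  Lemma~\ref{lem:sympsi}, and the chain is bounded as before.
\end{proof}

Call a corner \emph{long} if its angle is acute, or if all corners of
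$\Delta$ are right angles. Let $\ell=1$ if $\Delta$ is a lune, and
otherwise let $\ell$ be the number of $Z$-orbits of long corners. The
corners have orders $(2,2,k)$ for $\g D_{kh}$, $(2,2,2)$ for $\g T_h$,
and $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ for $\g T_d$, $\g O_h$, $\g I_h$.
So $\ell=3$ for $\g D_{2h}$, $\ell=2$ for $\g T_d$, $\g O_h$, $\g I_h$,
and $\ell=1$ for all other groups.

\begin{theorem}\label{thm:both}
  Let $G$ have at least two mirrors. Put $i=2$ if they are pairwise
  perpendicular and $i=3$ otherwise, and let $\gamma_i=z_i^{-2}$. Then
  $s_n(G,V)\simeq n^{\ell-1}\gamma_i^{n/|G|}$ for every pattern $V$.
\end{theorem}

\begin{proof}
  By the decomposition above, the generating function of chamber maps
  is a finite sum of products. Each product contains at most one entry
  of $(I-K_2)^{-1}$ or $(I-K_3)^{-1}$ for each $Z$-orbit of sequences
  of links. Its other factors have non-negative coefficients and, by
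  Lemma~\ref{lem:hubs}, converge for $|z|<z_*$. By
  Lemma~\ref{lem:links}, the only singularity in $|z|\le z_i$ is a pole
  of order at most $\ell$ at $z_i$.

  There is no cancellation. So the order is exactly $\ell$ as soon as
  there are ends and a hub, compatible with $V$, whose pinches all have
  type $11$.

  If a corner is a vertex, we take as its end a single edge from that
  vertex to the pinch. If it is not, let the corner vertex $c$ lie on
  $a$ and be tied to $b$. We take a triangle formed by $c$, a vertex on
  $b$, and the pinch.

  As the hub we take a single vertex tied to all walls, unless $Z$ is
  non-trivial and its pole is not a vertex. In that case we take a
  polygon with $2|Z|$ sides in which pinches alternate with vertices
  on the walls. We triangulate it by joining the latter vertices to each
  other. All these choices satisfy Lemma~\ref{lem:chamber}.

  Hence the coefficient of $z^m$ is $\simeq m^{\ell-1}z_i^{-m}$, and
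  $m-2n/|G|$ depends only on $G$ and $V$.
\end{proof}

\section{Triangulations with a given symmetry group}\label{sec:main}

We have shown that $w_c>z_1^2>z_2^2>z_3^2$, that is,
$\gamma_0<\gamma_1<\gamma_2<\gamma_3$. It remains to discard the
triangulations whose group is larger than $G$.

\begin{theorem}\label{thm:main}
  Let $G$ be a finite subgroup of $O(3)$, and let $\gamma$ and $\alpha$
  be as in Table~\ref{tab}. If $n$ is not admissible, then $t_n(G)=0$.
  As $n\to\infty$ through admissible values,
  \[
    t_n(G)\sim s_n(G)\sim c_G(n)\,n^{\alpha}\gamma^{n/|G|},
  \]
  where $c_G(n)>0$ depends only on $G$ and on $n$ modulo $d_G$.
\end{theorem}

\begin{proof}
  The formula for $s_n(G)$ follows by summing Theorems~\ref{thm:rot},
  \ref{thm:refl} and~\ref{thm:both} over the patterns.

  A triangulation with group $H$ is determined by $H$ and by its
  quotient under the rotations in $H$. This quotient is a planar map
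  with $O(n/|H|+1)$ edges and at most three marked cells. Hence
  $t_n(H)\le b^{n/|H|+1}$ for an absolute constant $b$. Choose $j$ with
  $b^{1/j}<\gamma_0^{1/|G|}$.

  A triangulation has at most $12n$ automorphisms, and $O(3)$ has
  $O(n)$ classes of subgroups of order at most $12n$. Since $G$ is
  generated by three elements, $h_G(T)\le(12n)^3$. A group properly
  containing $G$ has order at least $2|G|$, and only finitely many
  classes have order less than $j$. Applying the formula for $s_n(H)$ to
  those classes, we get
  \begin{equation}\label{eq:error}
    s_n(G)-t_n(G)\le n^{O(1)}\bigl(b^{n/j}+\gamma_3^{n/(2|G|)}\bigr).
  \end{equation}

  This proves the theorem for the groups with $\gamma=\gamma_3$, and in
  particular for $\g C_{3v}$. Each triangulation with that group
  contributes $1/2$ to $s_n(\g C_3)$. Therefore
  $\gamma_3^{n/6}=O(n^{-3/2}\gamma_0^{n/3})$, which forces
  $\gamma_3<\gamma_0^2$. So the right-hand side of \eqref{eq:error} is
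  exponentially smaller than $\gamma_0^{n/|G|}$, for every $G$.
\end{proof}

\begin{remark}
  The constants can be computed from \eqref{eq:param}. Let the
  eigenvalues of $M$ correspond to the parameters $y_1>0>y_2$. Write
  $x_1,x_2$ for the corresponding values of $x$, and put
  $\kappa=1-\theta$, so that $z^2=\theta\kappa^3$. By \eqref{eq:M}, the
  matrix $X=M-\Psi(M)$ has $X_{01}=z^{3/2}$ and $X_{11}=0$. Its
  eigenvalues are $x_1,x_2$, and $M=f(X)$ under the parametrisation.
  The conditions $\det X=-z^3$ and $M_{00}=z$ become
  \begin{align*}
    \kappa^4y_1y_2(1-y_1)(1-y_2)&=-z^3,\\
    \kappa\bigl(\kappa(y_1+y_2)-y_1^2-y_1y_2-y_2^2\bigr)&=z(1-y_1-y_2).
  \end{align*}
  The solution with $y_1\sim z$ and $y_2\sim-z^2$ as $z\to0$ has its
  first singularity at $z_1$. The divided differences of $f$ are
  \[
    f_{ij}=\frac{1-\theta/\bigl((1-y_i)(1-y_j)\bigr)}{\kappa\,(1-y_i-y_j)},
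  \]
  and $K$ has the eigenvalues $x_ix_jf_{ij}/z^2$. Diagonalising $X$, we
  find that $z_2$ and $z_3$ satisfy, respectively,
  \[
    z^4(f_{11}-2f_{12}+f_{22})=(x_1-x_2)^2
    \qquad\text{and}\qquad
    \sum_{i,j=1}^2\frac{(-1)^{i+j}x_ix_j}{z^2-x_ix_jf_{ij}}=0 .
  \]
  In particular, all three numbers are algebraic. Numerically,
  $z_1\approx0.2621$, $z_2\approx0.2529$ and $z_3\approx0.2313$. These
  approximations are not used in any proof.
\end{remark}

The decomposition of Section~\ref{sec:both} also determines the shape
of a typical triangulation.

\begin{theorem}\label{thm:shape}
  Let $G$ have at least two mirrors, and let $T_n$ be uniform among the
  triangulations with $n$ vertices and symmetry group $G$, with $n$
  admissible. Divide the graph distance of $T_n$ by $n$. Then $T_n$
  converges in distribution, in the Gromov--Hausdorff sense, to the
  following space.
  \begin{enumerate}
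  \item For $\g C_{kv}$ and $\g D_{kd}$ $(k\ge2)$, and for $\g D_{kh}$
    $(k\ge3)$, it is a segment of deterministic positive length.
  \item For $\g D_{2h}$, $\g T_h$, $\g T_d$, $\g O_h$, $\g I_h$, it is
    a star with $6$, $6$, $8$, $14$, $32$ legs, respectively, one for
    each image of a long corner. The legs in the $j$th orbit have
    length $cY_j$, where $c=c(G)>0$ and $(Y_1,\dots,Y_\ell)$ is uniform
    on the simplex $\{Y_j\ge0,\ \sum Y_j=1\}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:main}, we may fix a pattern and choose the chamber
  map according to its weight. Let $m$ be its size, that is, its
  exponent of $z$. In the product formula from the proof of
  Theorem~\ref{thm:both}, all factors except the $\ell$ long sequences
  of links converge beyond $z_i$. So the sizes of all other parts are
  tight. By Lemma~\ref{lem:links}, the sizes of the long sequences,
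  divided by $m$, converge to the uniform law on the simplex.

  Normalised by its Perron vector, $K_i(z_i)$ defines a Markov chain of
  links whose sizes have exponential tails. A sequence of given size
  and given final type is this chain, conditioned on an event whose
  probability is bounded below, by Lemma~\ref{lem:links}. Pinches are
  cut vertices of $N$, so distances between them add up. By the law of
  large numbers, there is a constant $\mu_i>0$ such that, with high
  probability, the distance from the first pinch to any later one is
  $\mu_i$ times the size in between, up to an error $o(m)$. Moreover,
  with high probability all links have size $O(\log m)$.

  The images of a pinch under $\langle\sigma_a,\sigma_b\rangle$ span a
  separating cycle of $T_n$ of length at most $2k$. So a sequence of
  links lifts to tubes, divided up by such cycles. Folding $T_n$ onto
  $N$ does not increase distances, and $N$ is a subgraph of $T_n$.
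  Hence distances along a tube agree with those in $N$ up to
  $O(\log m)$.

  For $\g C_{kv}$ there is a single tube. In all other cases there is
  one long tube for each image of a long corner, and it is attached to
  the rest of $T_n$ only along its innermost cycle. The diameter of the
  rest is tight, because the hub meets every wall path. This gives the
  stated limits.
\end{proof}

\section{Discussion and outlook}\label{sec:disc}

Theorem~\ref{thm:main} gives the growth constant and the polynomial
correction for every symmetry group of a triangulation. It also shows
that almost every triangulation with prescribed symmetries has no
further ones. The factors $c_G(n)$ arise as convergent sums over caps,
hubs and ends, and we have not evaluated them.

Theorem~\ref{thm:shape} does not cover groups with fewer than two
mirrors. The exponents suggest limits built from the Brownian tree when
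there is one mirror, and branched covers of Brownian surfaces when
there is none. We have proved neither statement.

Two extensions seem natural. The first is to all 3-connected planar
graphs, that is, to all convex polyhedra, where cuts through a face
would take over the role of chords. The second is to finite groups
acting on other surfaces. The matrices $M$ and $K$ depend only on a
neighbourhood of one or two mirrors, and we conjecture that no growth
constants other than $\gamma_0,\dots,\gamma_3$ occur there.

\end{document}
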